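\documentclass[pre,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Efficiency tails beyond the inverse-square law:\\ two driven Ising spins and general discrete-state engines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The efficiency $\epsilon$ of a small heat engine changes from cycle to cycle. Its density is widely expected to decay as $\epsilon^{-2}$, and simulations of two driven Ising spins coupled to two baths gave an exponent close to $2$. We derive the exact tail for finite-state Markov engines with piecewise analytic driving, under mild nondegeneracy conditions. The inverse-square law holds if and only if no energy gap is ever stationary while coupled to the hot bath. Ordinary turning points of the protocol change the tail to $\epsilon^{-2}\ln|\epsilon|$. In all remaining cases it is $|\epsilon|^{-1-2/K}$, where the integer $K\geq3$ can be read off from the protocol, and every such $K$ occurs. For the two spins with harmonic driving the tail is $\epsilon^{-2}\ln|\epsilon|$, with an amplitude that we determine, unless the field amplitude equals the coupling. In that case the exponent is $3/2$. Their coefficient of performance (COP) has exponent exactly $2$, unless the fields are in phase or in antiphase, when it too is $3/2$.
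\end{abstract}
\maketitle

\noindent{\it Introduction:} Heat engines can now be built from a single colloidal particle, and the fluctuations of their efficiency can be measured \cite{Martinez}. At long times these fluctuations obey a large deviation principle \cite{Verley}. At finite times their best known feature is a heavy tail. Polettini, Verley and Esposito found $P(\epsilon)\sim\epsilon^{-2}$ for Gaussian work and heat \cite{Polettini}. Proesmans, Cleuren and Van den Broeck obtained $P(\epsilon)\simeq\epsilon^{-2}\int|W|P(W,0)\,dW$ for any joint density $P(W,Q)$ of work and input heat that is smooth around $Q=0$, provided the integral converges \cite{Proesmans}. The inverse-square law is now commonly quoted as a general property of stochastic efficiency \cite{Holubec,Farih}.

Basu, Nandi, Jayannavar and Marathe \cite{Basu} simulated two driven Ising spins, each attached to its own bath, a model introduced in \cite{MJD}. They fitted the tails of both the efficiency and the COP to power laws with exponent close to $2$. For discrete systems, however, smoothness at $Q=0$ cannot be taken for granted. The work of a single spin, expanded in the number of flips, has a singular part \cite{MD}. The heat distribution of a two-level engine has an atom and discontinuities \cite{Chvosta}, and the efficiency of a quantum Otto engine has atoms at infinity \cite{Denzler}. A logarithmically divergent heat density is also known for a trapped Brownian particle \cite{Imparato}. We know of no earlier derivation of the efficiency tail for continuously driven jump processes.

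In this paper we give that derivation. We expand in the number of jumps, as was done at low order in \cite{MD}. Turning points of the protocol then act like the critical points that produce van Hove singularities in a density of states \cite{vanHove}. We obtain the following:
\begin{enumerate}
\item A classification of the efficiency tails of finite-state engines, with a necessary and sufficient condition for the inverse-square law.
\item The exact efficiency tail of the model of \cite{Basu}, which is never a pure inverse square.
\item The exact COP tail of that model at every phase difference.
\end{enumerate}
No assumption of slow, fast or weak driving is made.

\medskip
\noindent{\it Model:} The spins $\sigma_{1,2}=\pm1$ of \cite{Basu} have energy
\begin{equation}
\mathcal H=-J\sigma_1\sigma_2-h_1(t)\sigma_1-h_2(t)\sigma_2,
\end{equation}
with $h_1=h_0\cos\omega t$, $h_2=h_0\cos(\omega t+\phi)$, $J,h_0>0$ and period $\tau=2\pi/\omega$. Spin 1 is coupled to the left bath and flips at the rate ($k_B=1$)
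\begin{equation}
r^L=r\Big(1-\sigma_1\sigma_2\tanh\frac{J}{T_L}\Big)\Big(1-\sigma_1\tanh\frac{h_1}{T_L}\Big).
\label{rate}
\end{equation}
The rate of spin 2 follows from $1\leftrightarrow2$ and $L\to R$. We call the left bath hot and the right bath cold.

More generally, consider a Markov jump process on finitely many states $x$ with energies $E_x(t)$, observed for $0\leq t\leq t_f$. Each transition $e:x\to x'$ belongs, together with its reverse, to one of the two baths. Its gap is $\Delta_e=E_{x'}-E_x$. We assume:
\begin{enumerate}
\item[(A1)] The interval $[0,t_f]$ consists of finitely many closed strokes. On each stroke the energies are real analytic, ends included. All initial probabilities $p(x)$ are positive.
\item[(A2)] On each stroke a transition and its reverse are either both off, with zero rates, or both on, with continuous and strictly positive rates.
\item[(A3)] Some hot transition is on during some stroke. No hot gap is constant on a stroke where it is on. There is a stroke on which every state can be left by a cold transition that is on and has a nonconstant gap.
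\end{enumerate}
The two spins satisfy these conditions with a single stroke, for instance when $p$ is the time-periodic state. So does a driven two-level system that meets the baths alternately.

Along a trajectory, $Q_L$ and $Q_R$ are the sums of the gaps at the hot and cold jumps. The work done on the system is $W=\Delta U-Q_L-Q_R$, where $\Delta U$ is the change of its energy. Since $W$ is the accumulated shift of the occupied level, $|W|\leq W_0$, where $W_0$ is the sum of the total variations of the $E_x$. As in \cite{Basu}, the efficiency and the COP are
\begin{equation}
\epsilon=-W/Q_L,\qquad \eta=Q_R/W .
\end{equation}
Trajectories with a vanishing denominator have positive probability. We leave them out of $P(\epsilon)$ and $P(\eta)$ and do not renormalize.

A {\it stationary point} is a hot transition $e$ and a time $t_*$, in a stroke where $e$ is on, such that $\dot\Delta_e(t_*)=0$. Derivatives are one-sided at the ends of a stroke. Its {\it order} $m\geq2$ is the order of the first nonzero derivative. Its {\it index} is $m$ if $\Delta_e(t_*)\neq0$ and $2m$ if $\Delta_e(t_*)=0$. Let $K$ be the largest index, with $K=1$ if there is no stationary point.

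\medskip
\noindent{\it Results:} This one integer fixes the form of the tail.

\smallskip
\noindent{\bf Theorem 1.} {\it Under (A1)--(A3) the efficiency has a density away from $\epsilon=1$. As $\epsilon\to\pm\infty$,
\begin{equation}
P(\epsilon)=[A_\pm+o(1)]\times
\begin{cases}
\epsilon^{-2}, & K=1,\\
\epsilon^{-2}\ln|\epsilon|, & K=2,\\
|\epsilon|^{-1-2/K}, & K\geq3,
\end{cases}
\label{main}
\end{equation}
where $A_\pm\geq0$ and $0<A_++A_-<\infty$.}
\smallskip

For $K\geq2$ the amplitudes are given in Eq.~(\ref{amp}) below. The theorem has three immediate consequences.

First, a smooth periodic gap has a stationary point in every period. An engine of this class with smooth periodic driving and permanent bath contact therefore violates the inverse-square law, for any finite number of cycles.

Second, the moment $\lan|\epsilon|^\alpha\ran$ with $\alpha>0$ is finite exactly when $\alpha<\min(1,2/K)$.

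Third, every case occurs for two spins with $h_0<J$. A triangular wave for $h_1$ gives $K=1$, and $h_1=h_0\sin^K\omega t$ gives any $K\geq2$. The exponents below $2$ are thus precisely $5/3,\,3/2,\,7/5,\,4/3,\dots$

\smallskip
\noindent{\bf Theorem 2.} {\it Take the two spins with harmonic driving, $t_f=\tau$ and any positive initial distribution $p$.

(i) If $h_0\neq J$, then $P(\epsilon)\simeq A\,\epsilon^{-2}\ln|\epsilon|$ in both tails, with
\begin{align}
A&=\frac{\Lambda}{4h_0\omega^2}\,\big\lan(3+X)|W|\big\ran_0>0,\label{A}\\
\Lambda&=\frac{r^2}{\cosh^2(J/T_L)\cosh^2(h_0/T_L)},\nonumber\\
X&=\ind[\sigma_2(\tau)=\sigma_2(0)]\,\frac{p(-\sigma_1,\sigma_2(0))}{p(\sigma_1,\sigma_2(0))}.\nonumber
\end{align}
Here $\lan\cdot\ran_0$ is the unnormalized average over the trajectories in which spin 1 never flips.

(ii) If $h_0=J$, then $P(\epsilon)\simeq A_\pm|\epsilon|^{-3/2}$ with $A_\pm>0$.

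(iii) If $\sin\phi\neq0$, then $P(\eta)\simeq B_\pm\eta^{-2}$ as $\eta\to\pm\infty$, with $B_\pm>0$.

(iv) If $\sin\phi=0$, then $P(\eta)=[B_\pm+o(1)]|\eta|^{-3/2}$. Here $B_+>0$, while $B_->0$ if and only if $h_0<J$.}

\medskip
\noindent{\it Expansion in jumps:} Cut each stroke at all times where a nonconstant gap has zero derivative. Bisect the resulting intervals and call the halves {\it cells}. The {\it anchor} of a cell is the end that is not the bisection point, and $u$ is the distance in time from it. Within a cell, a nonconstant gap has the form
\begin{equation}
\Delta=\Delta^*+g(u),\qquad g(u)=c\,u^m[1+O(u)],
\end{equation}
with $c\neq0$, $m\geq1$ and $g'(u)\neq0$ for $u>0$. We can thus use $y=|g(u)|$ as a coordinate. Then $du=\nu(y)dy$, where $\nu$ is continuous for $y>0$ and
\begin{equation}
\nu(y)\underset{y\to0}{\simeq}\frac{y^{1/m-1}}{m|c|^{1/m}},\qquad \nu(y)\leq Cy^{1/m-1}.
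\label{nu}
\end{equation}
Throughout, $C$ denotes constants that depend only on the model and on $t_f$.

A {\it pattern} $\mu$ specifies the initial state, a sequence of $n$ transitions and the cell of each. The probability density of its jump times is
\begin{equation}
\psi=p(x_0)\,e^{-\int_0^{t_f}r_{\rm esc}dt}\prod_{j=1}^nr_{e_j}(t_j)\,\ind[t_1<\dots<t_n],
\end{equation}
where $r_{\rm esc}$ is the escape rate from the occupied state. We have $\psi\leq C^n$, and there are at most $C^{n+1}$ patterns with $n$ jumps. We write $\Gamma_n$ for any bound of the form $C^{n+1}/n!$. Such a bound is summable over all patterns.

Both tails are questions about a ratio $Z=N/D$ near zero. For the efficiency we take
\begin{equation}
N=Q_L,\quad D=V\equiv Q_R-\Delta U,\quad Z=\frac1{\epsilon-1},
\end{equation}
and call the hot jumps {\it active}. The advantage of this choice is that, within a pattern, $V$ depends only on the times of the cold jumps. For the COP of the two spins we take $N=W$, $D=Q_R$ and $Z=1/\eta$, and call all jumps active.

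Only patterns with an active jump matter. For $|z|\leq1/2$, the density of $Z$ is $f=\sum_\mu f_\mu$, with
\begin{align}
f_\mu(z)&=\int d^nt\;\psi\,|D|\,\delta(N-zD),\label{f}\\
N-zD&=N^*-zD^*+\sum_{j\ \rm active}b_jy_j .\label{lin}
\end{align}
A star means that all active jumps are placed at their anchors. The number $N^*$ depends only on $\mu$. We have $|b_j|=1$ for a hot jump and $|b_j|=1+z$ for an active cold jump. Since (\ref{lin}) is affine in the $y_j$, the delta function can be used to eliminate any one of them, with the same result. Also $|D|\leq C(n+1)$.

\smallskip
\noindent{\bf Lemma 1.} {\it Let $1/2\leq|b_j|\leq3/2$, $a=\sum_{j=1}^\ell1/m_j$ and
\[
I(q)=\int_{[0,Y]^\ell}\delta\Big(q-\sum_jb_jy_j\Big)\prod_jy_j^{1/m_j-1}dy_j .
\]
Up to a factor depending only on the $m_j$, $I(q)$ is bounded by $|q|^{a-1}$ if $a<1$, by $\ln(2+Y/|q|)$ if $a=1$, and by $Y^{a-1}$ if $a>1$.}

\noindent{\it Proof.} By scaling we may take $Y=1$. Then $I$ is bounded by a multiple of the convolution of the functions $|x|^{1/m_j-1}$, cut off at $|x|=3/2$. For $0<\alpha,\beta\leq1$, split the integral $\int|x|^{\alpha-1}|q-x|^{\beta-1}dx$ over a bounded interval at $|x|=2|q|$. The inner part is $O(|q|^{\alpha+\beta-1})$ by scaling. In the outer part the integrand is $O(|x|^{\alpha+\beta-2})$. This gives the three cases for two factors, and we iterate. A logarithm at an intermediate step is bounded by an arbitrarily small negative power, and a bounded function stays bounded. $\square$
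\smallskip

Let $M$ be the largest $m$ that an active jump can have. To apply the lemma, select $\ell\leq M+1$ active jumps, drop the ordering constraints that involve them, and integrate over them first. The remaining ordered times fill a volume of at most $t_f^{n-\ell}/(n-\ell)!$. Hence, if the selection has $a>1$,
\begin{equation}
f_\mu\leq\Gamma_n,\qquad f_\mu^{<d}\leq\Gamma_n\,d^{\,a-1}.
\label{reg}
\end{equation}
Here $f_\mu^{<d}$ is the part of (\ref{f}) in which all selected $y_j$ are below $d$. If some active jump has $m=1$, its $\nu$ is bounded, and eliminating it again gives $f_\mu\leq\Gamma_n$.

\smallskip
\noindent{\bf Lemma 2.} {\it Let $j$ be active and $d>0$. Restrict (\ref{f}) to $y_j\geq d$ and to any fixed measurable set of the other times. The result has finite limits as $z\to0^\pm$. If $m_j=1$, this also holds for $d=0$.}

\noindent{\it Proof.} Eliminate $y_j$ with the other times fixed. The root $y_j(z)$ of (\ref{lin}) is an affine function of $z$, possibly divided by $1+z$. It is therefore continuous and monotone. The integrand $\psi\nu|D|/|b_j|$, extended by zero outside the allowed range, is bounded. It is continuous except for finitely many steps in $y_j$. It thus has one-sided limits in $z$, and dominated convergence applies. $\square$

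\medskip
\noindent{\it Efficiency tails:} We now prove Theorem 1. Since $P(\epsilon)=z^2f(z)$ at $z=1/(\epsilon-1)$, we need $f$ as $z\to0^\pm$. Suppose first that $K\geq2$, and put
\[
\Phi(z)=\begin{cases}\ln(1/|z|),&K=2,\\ |z|^{2/K-1},&K\geq3.\end{cases}
\]
Writing $v$ for the cold jump times, we have
\begin{equation}
f_\mu(z)=\int dv\,|V|\,\rho(zV|v),
\label{cond}
\end{equation}
where $\rho(q|v)$ is the integral of $\psi\,\delta(q-Q_L)$ over the hot jump times. The relations $Q_L=zV$ and $V=-W-Q_L$ show that only $|V|\leq2W_0$ contributes.

\smallskip
{\it Step 1: the leading patterns.} A pattern with more than $M$ hot jumps obeys $f_\mu\leq\Gamma_n$, because any $M+1$ of them have $a>1$.

For the other patterns select all hot jumps. Among these patterns, $N^*$ and $a$ take finitely many values. If $N^*\neq0$, the argument $zV-N^*$ in Lemma 1 stays away from zero for small $z$, uniformly in $\mu$ and $v$. So again $f_\mu\leq\Gamma_n$. If $N^*=0$, Lemma 1 and $|V|\leq2W_0$ give
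\begin{equation}
|V|\rho(zV|v)\leq C^{n+1}\times
\begin{cases}|z|^{a-1},&a<1,\\ \ln(1/|z|),&a=1,\\ 1,&a>1,\end{cases}
\label{dom}
\end{equation}
and the left side vanishes unless the times $v$ are ordered.

It remains to find the smallest $a$ when $N^*=0$. A single hot jump with $m=1$ has $f_\mu\leq\Gamma_n$ and can be discarded. A single hot jump with $m\geq2$ is anchored at a stationary point with zero gap, so $2m\leq K$ and $a\geq2/K$. Two or more hot jumps have $a\geq2/M\geq2/K$. Equality $a=2/K$ leaves two types of {\it leading} pattern, both with $N^*=0$:
\begin{enumerate}
\item[I.] Exactly one hot jump, with $m=K/2\geq2$.
\item[II.] Exactly two hot jumps, both with $m=K$.
\end{enumerate}
The number of cold jumps is arbitrary. All other patterns together contribute $o(\Phi)$.

\smallskip
{\it Step 2: the heat density near zero.} Fix a leading pattern, and distinct cold times $v$ in the interiors of their cells. Let $s_j=\sgn\,c_j$, so that $Q_L=\sum_js_jy_j$. If two hot jumps share a cell, label them so that the time ordering requires $u_1<u_2$.

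Apart from this last constraint, $\psi$ tends to a limit $\psi_0(v)$ as the hot jumps approach their anchors. If the pattern places a cold jump between a hot jump and its anchor, then $\psi$ vanishes for small $u_j$ and $\psi_0=0$. We claim that, as $q\to0$ with fixed sign $s$,
\begin{equation}
\rho(q|v)/\Phi(q)\to\psi_0(v)\,F_\mu^{s},
\label{local}
\end{equation}
with the constants $F_\mu^s$ given below.

For type I, Eq.~(\ref{nu}) gives at once
\begin{equation}
F^s_\mu=\frac{\ind[sc>0]}{m|c|^{1/m}} .
\label{F1}
\end{equation}

For type II, fix $d>0$ and let $|q|<d/2$. If one $y_j$ exceeds $d$, the other exceeds $d/2$, so this region contributes $O(1)$. In the region $y_1,y_2<d$ we replace $\psi$ and $\nu$ by their limiting forms, keeping the ordering constraint. The relative error vanishes as $d\to0$, a limit we take after $q\to0$. We are left with $\psi_0K^{-2}|c_1c_2|^{-1/K}$ times
\begin{equation}
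\int_{[0,d]^2}d^2y\,(y_1y_2)^{1/K-1}\delta(q-s_1y_1-s_2y_2)\,\chi .
\label{pair}
\end{equation}
Here $\chi=\ind[u_1<u_2]$ for a shared cell, and $\chi=1$ otherwise.

For $K\geq3$ put $y_j=|q|\xi_j$. The integral along the line $s_1\xi_1+s_2\xi_2=s$ converges at infinity, because $2/K<1$. The condition $u_1<u_2$ tends to $\xi_1/|c_1|<\xi_2/|c_2|$, except at no more than one point of that line. Dominated convergence gives
\begin{equation}
F^s_\mu=\int_\Omega d^2\xi\,\frac{(\xi_1\xi_2)^{1/K-1}}{K^2|c_1c_2|^{1/K}}\,\delta(s-s_1\xi_1-s_2\xi_2).
\label{F2}
\end{equation}
The region $\Omega$ is the positive quadrant, restricted to $\xi_1/|c_1|<\xi_2/|c_2|$ for a shared cell.

For $K=2$ and $c_1c_2>0$, the integral (\ref{pair}) is at most $\pi$, so $F^s_\mu=0$. For $K=2$ and $c_1c_2<0$, we have $y_2=y_1+s_2q$. The range $y_1<2|q|$ contributes $O(1)$. Elsewhere $(y_1y_2)^{-1/2}=1/y_1+O(|q|/y_1^2)$, and the correction also contributes $O(1)$. Substituting $y_1=|q|^\theta$ turns (\ref{pair}) into
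\[
\ln(1/|q|)\int_0^1\chi\,d\theta+O(1).
\]

For a shared cell we still need the limit of $\chi$. Write $G(u)=g_1(u)+g_2(u)=\beta u^k[1+O(u)]$ with $\beta\neq0$ and $k\geq2$, or set $k=\infty$ if $G\equiv0$. Since $s_2g_2$ is increasing, $u_1<u_2$ is equivalent to $s_2[q-G(u_1)]>0$. Now $u_1$ is of order $|q|^{\theta/2}$. Hence $q$ dominates this difference for $\theta>2/k$, and $G$ dominates it for $\theta<2/k$. We obtain
\begin{equation}
F^s_\mu=\frac{\chi^s}{4\sqrt{|c_1c_2|}},
\label{F3}
\end{equation}
where $\chi^s=1$ for different cells, and for a shared cell
\begin{equation}
\chi^s=\Big(1-\frac2k\Big)\ind[sc_2>0]+\frac2k\,\ind[\beta c_2<0].
\label{chi}
\end{equation}
This proves (\ref{local}).

\smallskip
{\it Step 3: summation.} For $V\neq0$ we have $|V|\Phi(zV)/\Phi(z)\to|V|^{2/K}$. The bound (\ref{dom}), divided by $\Phi(z)$, is integrable over ordered $v$ and summable over the leading patterns. We may therefore take the limit inside (\ref{cond}) and inside the sum. This gives $f(z)/\Phi(z)\to A_\pm$ as $z\to0^\pm$, where
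\begin{equation}
A_\pm=\sum_{\mu\ \rm leading}\int dv\,\psi_0(v)\,|V|^{2/K}F_\mu^{\pm\sgn V}<\infty .
\label{amp}
\end{equation}

\smallskip
{\it Step 4: positivity.} Choose a stationary point $(e,t_*)$ of index $K$, and a cell of its stroke anchored at $t_*$. Start in the state that $e$ leaves. If $\Delta_e(t_*)=0$, let $e$ occur in that cell, which gives type I. Otherwise let $e$ and its reverse both occur there, which gives type II with $G\equiv0$. In either case Eqs.~(\ref{F1}) and (\ref{F2})--(\ref{chi}) give $F_\mu^++F_\mu^->0$.

By (A3) we can insert, in some cell, a cold jump with nonconstant gap followed by its reverse. Place this pair farther from the anchor than any hot jump in that cell. Then $\psi_0>0$ for ordered cold times $t<t'$. Moreover $V={\rm const}+\Delta(t)-\Delta(t')$ is nonzero almost everywhere. Hence $A_++A_->0$.

\smallskip
{\it Step 5: the case $K=1$.} All hot jumps now have $m=1$, so $f_\mu\leq\Gamma_n$. By Lemma 2 and dominated convergence, the limits $A_\pm=f(0^\pm)$ exist and are finite.

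For positivity take a hot jump followed by its reverse, together with a cold pair as in Step 4. Confine the two hot times to one small interval, and the cold times to a small box. We can choose these so that $\psi$ and $|V|$ are bounded below by positive constants for ordered times. As $|Q_L|\leq C|u_1-u_2|$, the probability of $0<|Z|<d$ is at least a positive multiple of $d$ for small $d$. Thus $A_++A_->0$, which completes the proof of Theorem 1. $\square$

\medskip
\noindent{\it Two spins as an engine:} The hot gaps are $2\sigma_1(J\sigma_2+h_0\cos\omega t)$. They are stationary at $t=0,\tau/2,\tau$, with $m=2$ and $|c|=h_0\omega^2$. A gap vanishes at such a time only when $h_0=J$. Hence $K=2$ for $h_0\neq J$, and $K=4$ for $h_0=J$.

Let $h_0\neq J$. Consider two hot flips anchored at stationary times $t_*$ and $t_*'$, with spin 2 equal to $\sigma_2$ and $\sigma_2'$ at the two flips. Then
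\[
N^*=\pm2\,[J(\sigma_2-\sigma_2')+h_0(\cos\omega t_*-\cos\omega t_*')].
\]
Each difference is $0$ or $\pm2$, so $N^*=0$ requires both to vanish. The leading patterns with $\psi_0\neq0$ are therefore of three kinds:
\begin{enumerate}
\item Both flips lie in one of the four cells anchored at $0$, $\tau/2$ or $\tau$, with no cold flip between them. Here $G\equiv0$, so $\chi^s$ equals $1$ for the sign of $Q_L$ and $0$ for the other sign. The field $h_1$ rises in two of these cells and falls in the other two. The total of $\chi^s$ is thus $2$ for each sign.
\item The flips lie on opposite sides of $\tau/2$, with no cold flip between them. Here $\chi^s=1$.
\item The flips are anchored at $0$ and at $\tau$, all cold flips lie between them, and $\sigma_2(\tau)=\sigma_2(0)$. Again $\chi^s=1$.
\end{enumerate}

In each case the two hot rates at the anchors multiply to $\Lambda$, by Eq.~(\ref{rate}). Moving the hot flips to their anchors and deleting them leaves a trajectory in which spin 1 never flips. The work along that trajectory is $-V$.

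For each placement of the first two kinds, every such trajectory arises once, and $\psi_0$ is $\Lambda$ times its weight. For the third kind the initial value of spin 1 is reversed, and $\psi_0$ is $\Lambda X$ times its weight. Inserting $F_\mu^s=\chi^s/(4h_0\omega^2)$ in (\ref{amp}) gives (\ref{A}) for both signs. Positivity follows from Theorem 1. This proves Theorem 2(i).

For $h_0=J$, Theorem 1 gives the exponent $3/2$. Start with $\sigma_2=-1$, and let spin 1 flip near $t=0$. Then let spin 2 flip at times $t<t'$. These patterns are of type I, with $\psi_0>0$ and $V=2[h_2(t')-h_2(t)]$. Since $V$ takes both signs, (\ref{amp}) gives $A_\pm>0$. This proves (ii).

\medskip
\noindent{\it Two spins as a refrigerator:} Now all jumps are active, $M=2$, and $P(\eta)=\eta^{-2}f(1/\eta)$. Over one period,
\begin{equation}
W=-2\sum_j\sigma^{(j)}\,[h_{i_j}(t_j)-h_{i_j}(0)],
\label{W}
\end{equation}
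where jump $j$ flips spin $i_j$ from the value $\sigma^{(j)}$.

For $n\geq3$ select three jumps, so that $a\geq3/2$. By (\ref{reg}), $f_\mu\leq\Gamma_n$ and $f_\mu^{<d}\leq\Gamma_nd^{1/2}$ for $d\leq1$. Split $f_\mu-f_\mu^{<d}$ according to the first selected jump with $y_j\geq d$. Lemma 2 applies to each part. Letting $d\to0$ shows that $f_\mu$ has one-sided limits at zero. By dominated convergence, so does the sum over all patterns with $n\geq3$.

Finitely many patterns remain. Those without cold flips have $\eta=0$, and those consisting of two cold flips have $\eta=-1$. This leaves one cold flip, either alone or with one hot flip.

If one of these flips has $m=1$, Lemma 2 gives finite limits directly. If $N^*\neq0$, select all flips. Then $f_\mu^{<d}=0$ for small $d$ and $z$, and Lemma 2 again gives finite limits. A divergence thus requires $m=2$ for every flip, and $N^*=0$. With $m=2$ for every flip, Eq.~(\ref{W}) gives
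\[
N^*=\pm2h_0(\kappa-\cos\phi)
\]
with $\kappa$ an odd integer. This can vanish only if $\sin\phi=0$.

For $\sin\phi\neq0$ the limits $B_\pm=f(0^\pm)$ therefore exist and are finite. Consider a lone cold flip near the time $t_0\in(0,\tau)$ with $\omega t_0\equiv-2\phi\pmod{2\pi}$. The work has a simple zero at $t_0$. The heat $Q_R=\pm2(J\sigma_1+h_0\cos\phi)$ is nonzero there for at least one value of $\sigma_1$. Hence $B_\pm>0$, which proves (iii).

Now let $\sin\phi=0$. A pattern with one hot flip, one cold flip and $N^*=0$ has $a\geq1$. If $D^*\neq0$, Lemma 1 bounds $f_\mu$ by $C\ln(1/|z|)$. If $D^*=0$, then $|D|$ equals the coordinate $y$ of the cold flip. As $y\nu(y)$ is bounded, eliminating this $y$ shows that $f_\mu$ is bounded.

A lone cold flip has $N^*=0$ when it is anchored at $0$ or $\tau$. It then gives exactly
\[
\eta=\frac{2\lambda}{y}-1,\qquad \lambda=h_0+J\sigma_1\cos\phi .
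\]
For $\lambda=0$ it does not affect the tails. Otherwise, by (\ref{nu}), it contributes asymptotically
\begin{equation}
\frac{\psi_0}{\omega}\sqrt{\frac{|\lambda|}{2h_0}}\;|\eta|^{-3/2}
\end{equation}
to the tail with the sign of $\lambda$. Here $\psi_0>0$ is the weight with the flip at its anchor. These terms dominate all others. A positive $\lambda$ is always available, and a negative one exactly when $h_0<J$. This proves (iv). $\square$

\medskip
\noindent{\it Conclusion:} The efficiency tail of a driven discrete-state engine is set by the shape of the protocol at its stationary points. Rates and temperatures enter only the amplitude. Near a turning point the system can jump and return while taking almost no net heat from the hot bath, and meanwhile the cold transitions produce finite work. Such trajectories make the heat density diverge at zero, so the smoothness condition of \cite{Proesmans} fails.

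At the parameters of \cite{Basu}, namely $J=1$, $h_0=0.25$ and $\phi=0.7\pi$, Theorem 2 confirms the exponent $2$ for the COP and corrects the efficiency tail by a logarithm. The function $\epsilon^{-2}\ln\epsilon$ has local exponent $2-1/\ln\epsilon$, which is compatible with a fitted value near $2$.

The trajectories in (\ref{A}) have $|W|\leq4h_0$. From any initial state their probability is at most $e^{-r_0\tau}$, where $r_0>0$ is the minimum of the rate (\ref{rate}). Hence $A\leq\Lambda\tau^2e^{-r_0\tau}/\pi^2$. The logarithmic term is thus exponentially weak under slow driving, although it governs the far tail at every finite period.

Our statements are asymptotic at fixed observation time, and we have not estimated where the asymptotic regime begins. Engines with constant hot gaps, such as ideal Otto cycles, and engines with a continuous state space lie outside the class treated here.

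\begin{thebibliography}{99}
\bibitem{Martinez} I. A. Mart\'inez, \'E. Rold\'an, L. Dinis, D. Petrov, J. M. R. Parrondo and R. A. Rica, Nat. Phys. {\bf 12}, 67 (2016).
\bibitem{Verley} G. Verley, M. Esposito, T. Willaert and C. Van den Broeck, Nat. Commun. {\bf 5}, 4721 (2014).
\bibitem{Polettini} M. Polettini, G. Verley and M. Esposito, Phys. Rev. Lett. {\bf 114}, 050601 (2015).
\bibitem{Proesmans} K. Proesmans, B. Cleuren and C. Van den Broeck, EPL {\bf 109}, 20004 (2015); arXiv:1411.3531, Eq.~(15).
\bibitem{Holubec} V. Holubec and A. Ryabov, J. Phys. A {\bf 55}, 013001 (2022); arXiv:2108.00172, Sec.~4.3.
\bibitem{Farih} B. Farih, arXiv:2609.15443 (2026).
\bibitem{Basu} D. Basu, J. Nandi, A. M. Jayannavar and R. Marathe, arXiv:1609.06932 (2016).
\bibitem{MJD} R. Marathe, A. M. Jayannavar and A. Dhar, Phys. Rev. E {\bf 75}, 030103(R) (2007).
\bibitem{MD} R. Marathe and A. Dhar, Phys. Rev. E {\bf 72}, 066112 (2005).
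\bibitem{Chvosta} P. Chvosta, M. Einax, V. Holubec, A. Ryabov and P. Maass, J. Stat. Mech. P03002 (2010).
\bibitem{Denzler} T. Denzler and E. Lutz, arXiv:1907.02566 (2019).
\bibitem{Imparato} A. Imparato, L. Peliti, G. Pesce, G. Rusciano and A. Sasso, Phys. Rev. E {\bf 76}, 050101(R) (2007).
\bibitem{vanHove} L. Van Hove, Phys. Rev. {\bf 89}, 1189 (1953).
\end{thebibliography}

\end{document}
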